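\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pnorm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\err}{\mathrm{err}}
\newcommand{\errb}{\overline{\mathrm{err}}}
\newcommand{\dk}{d_{\mathrm{Kol}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lrt}{\mathrm{LRT}}
\newcommand{\lnw}{\mathrm{LNW}}
\newcommand{\jo}{\mathrm{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

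\begin{document}

\title[A short proof of the Gaussian contiguity bound]{A short proof of the Gaussian contiguity bound with applications to covariance testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Jiang and Shen proved a finite-sample counterpart of Le Cam's third lemma for Sobolev functions of a high dimensional normal sample. We give a proof of their theorem in about a dozen lines, with the explicit constant $3$ and a sharper dependence on the threshold. The mean shift, which their argument treats by two separate estimates and a case analysis, need not be tracked at all. The theorem is the value at one point of a non-uniform inequality for two random variables that are close in $L^2$.

The same inequality gives short proofs of their four power formulae for covariance tests, under weaker conditions on the dimension. For the Ledoit--Nagao--Wolf test and John's test, no condition on the ratio of dimension to sample size remains.
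\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Le Cam's third lemma and its Gaussian analogue: a review}

Suppose that a statistic is approximately normal under a null hypothesis, and that we want its law under an alternative. By Le Cam's third lemma \cite{LC60}, \cite[Chapter 6]{vdV98}, the answer is the same normal law with a shifted mean, provided that the statistic and the log likelihood ratio are jointly asymptotically normal. In high dimensions this proviso is restrictive. Even for a covariance matrix with a single spike, the likelihood ratio of the sample eigenvalues has the required limit only when the spike lies below a critical size \cite{OMH13}.

For normal samples, Han, Jiang and Shen \cite{HJS23} found a substitute that makes no use of the likelihood ratio. Let $X\in\R^{n\times p}$ have i.i.d.\ rows with law $\mathcal N(\mu,\Sigma)$, and write $\theta\equiv(\mu,\Sigma)$. Let $m_\theta$ and $\sigma_\theta^2$ be the mean and variance of a statistic $T(X)$. For a null value $\theta_0$, put
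\begin{align}\label{def:tau}
\tau\equiv\frac{m_\theta-m_{\theta_0}}{\sigma_{\theta_0}}.
\end{align}
Their main result \cite[Theorem 2.1]{HJS23} states that, for every $t\in\R$,
\begin{align}\label{intro:hjs}
\bigg|\Prob_\theta\bigg(\frac{T(X)-m_{\theta_0}}{\sigma_{\theta_0}}>t\bigg)-\Prob\big(\mathcal N(\tau,1)>t\big)\bigg|
\le \err_{\theta_0}+C\bigg(\frac{(1+\abs t)\,V_{\theta;\theta_0}}{\abs{m_\theta-m_{\theta_0}}\vee\sigma_{\theta_0}}\bigg)^{2/3}.
\end{align}
Here $C$ is universal, $\err_{\theta_0}$ is the error of the normal approximation under the null, and $V_{\theta;\theta_0}$ is an $L^2$ distance between gradients, defined in Section \ref{sec:statement}. The strength of (\ref{intro:hjs}) lies in the maximum in the denominator, which keeps the bound useful both near the null and far from it.

The proof in \cite{HJS23} is the only one known to us. It builds the null and alternative samples from one Gaussian matrix, and controls the difference of the two statistics by the Poincar\'e and Chebyshev inequalities. It then obtains the two terms of the maximum separately. An additive perturbation of the normal mean gives $\sigma_{\theta_0}$. A multiplicative perturbation gives $\abs{m_\theta-m_{\theta_0}}$; this requires \cite[Lemma 2.5]{HJS23}, a refinement of \cite[Lemma 5.4]{HSS22}, whose proof distinguishes three ranges for each sign of the mean. The two bounds are optimized separately and then combined.

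\subsection{A proof that does not track the mean shift}

Center each statistic at its own mean. The shift $\tau$ then affects only the point $s=t-\tau$ at which two distribution functions are compared. We show that for any random variables $A,B$ on a common probability space and any $s\in\R$,
\begin{align}\label{intro:key}
\big|\Prob(A\le s)-\Phi(s)\big|\le \dk\big(B,\mathcal N(0,1)\big)+3\bigg(\frac{\pnorm{A-B}{2}}{1+\abs s}\bigg)^{2/3}.
\end{align}
The weight $1+\abs s$ comes from integrating the triangle inequality against the normal density. A second use of the triangle inequality turns this weight into both terms of the maximum in (\ref{intro:hjs}) at once. There is one estimate and one choice of parameter, with no case analysis and no multiplicative lemma. The whole proof is Section \ref{sec:proof}, and it quotes only the Gaussian Poincar\'e inequality.

The coupling and the use of the Poincar\'e and Chebyshev inequalities are taken from \cite{HJS23}. Without the weight, (\ref{intro:key}) is the familiar quantitative form of Slutsky's lemma, of the kind used to pass from Wasserstein to Kolmogorov distance; see \cite{GL22} for such bounds. Weights that grow with the threshold are classical in non-uniform Berry--Esseen theory \cite[Chapter V]{Pet75}. Our contribution is to observe that this weight is available here at no cost, and that it accounts for all of (\ref{intro:hjs}).

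\subsection{Power formulae for four covariance tests}

Most of \cite{HJS23} is devoted to deducing from (\ref{intro:hjs}) power formulae, uniform in $\Sigma$, for four tests. These are the likelihood ratio tests (LRTs) of identity and of sphericity, the Ledoit--Nagao--Wolf (LNW) test \cite{Nag73,LW02}, and John's test \cite{Joh71}.

Inequality (\ref{intro:key}) shortens these deductions as well. It does not require $A$ to be centered, so we never compute the exact mean under an alternative, and no residual term has to be removed afterwards. Theorem \ref{thm:power} below recovers all four formulae with their error rates. It needs only $n\wedge p\to\infty$ for the two trace tests, and $p\wedge(n-p)\to\infty$ for the two LRTs. In \cite{HJS23}, the ratio $p/n$ is assumed bounded for the former and bounded away from $1$ for the latter.

Among earlier results, Cai and Ma \cite{CM13} analyze the power of a $U$-statistic related to the LNW statistic with no restriction on $p/n$. Li and Yao \cite{LY16} find the power of John's test when $n^3/p$ is bounded.

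\subsection{Organization}

Section \ref{sec:general} states and proves the contiguity bound. Section \ref{sec:applications} presents the applications, which are proved in Section \ref{sec:proof_applications}. These two sections are not needed for the main theorem. Appendix \ref{sec:tools} states the standard results that we quote. Results of \cite{HJS23} are numbered as in its arXiv version.

\subsection{Notation}

We use $\equiv$ for definitions, and $\vee,\wedge$ for maximum and minimum. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $z_\alpha\equiv\Phi^{-1}(1-\alpha)$. For a random variable $Y$, let $\pnorm{Y}{q}\equiv(\E\abs Y^q)^{1/q}$ and
\[
\dk\big(Y,\mathcal N(0,1)\big)\equiv\sup_{s\in\R}\big|\Prob(Y\le s)-\Phi(s)\big|.
\]
The Frobenius and operator norms are $\pnorm{\cdot}{F}$ and $\pnorm{\cdot}{\op}$, and $\bm 1_n\in\R^n$ is the vector of ones. We write $\gamma_d$ for the standard Gaussian measure on $\R^d$. The space $W^{1,2}(\gamma_d)$ is the completion of $C_0^\infty(\R^d)$ in the norm $(\int (f^2+\pnorm{\nabla f}{}^2)\,\mathrm d\gamma_d)^{1/2}$. Constants implied by $\lesssim$ and $\mathcal O(\cdot)$ are absolute.

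\section{The contiguity bound}\label{sec:general}

\subsection{The formal statement}\label{sec:statement}

Let $Z\in\R^{n\times p}$ have i.i.d.\ standard normal entries. For $T\in W^{1,2}(\gamma_{n\times p})$ and $\theta=(\mu,\Sigma)$, set
\[
F_\theta(z)\equiv T\big(z\Sigma^{1/2}+\bm 1_n\mu^\top\big),\qquad
\mathscr T_\theta(z)\equiv\nabla T\big(z\Sigma^{1/2}+\bm 1_n\mu^\top\big)\Sigma^{1/2}.
\]
Thus $F_\theta(Z)$ has the law of $T(X)$ under $\theta$, and $\nabla F_\theta=\mathscr T_\theta$ by the chain rule (see Remark \ref{rmk:chain}). As in \cite{HJS23}, the means $m_\theta$ and variances $\sigma_\theta^2$ are assumed finite, and $\sigma_{\theta_0}>0$. With $\tau$ as in (\ref{def:tau}), define
\begin{gather*}
V_{\theta;\theta_0}^2\equiv\E\pnorm{\mathscr T_\theta(Z)-\mathscr T_{\theta_0}(Z)}{F}^2,\qquad
\errb_{\theta;\theta_0}\equiv\frac{V_{\theta;\theta_0}}{\abs{m_\theta-m_{\theta_0}}\vee\sigma_{\theta_0}}=\frac{V_{\theta;\theta_0}/\sigma_{\theta_0}}{1\vee\abs\tau},\\
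\err_{\theta_0}\equiv\dk\bigg(\frac{F_{\theta_0}(Z)-m_{\theta_0}}{\sigma_{\theta_0}},\,\mathcal N(0,1)\bigg).
\end{gather*}

\begin{theorem}\label{thm:main}
Let $T\in W^{1,2}(\gamma_{n\times p})$. For all $\theta_0,\theta$ and all $t\in\R$,
\begin{align}
&\bigg|\Prob_\theta\bigg(\frac{T(X)-m_{\theta_0}}{\sigma_{\theta_0}}>t\bigg)-\Prob\big(\mathcal N(\tau,1)>t\big)\bigg|\notag\\
&\qquad\le\err_{\theta_0}+3\bigg(\frac{V_{\theta;\theta_0}/\sigma_{\theta_0}}{1+\abs{t-\tau}}\bigg)^{2/3}\label{ineq:main1}\\
&\qquad\le\err_{\theta_0}+3\Big((1+\abs t)\,\errb_{\theta;\theta_0}\Big)^{2/3}.\label{ineq:main2}
\end{align}
\end{theorem}

The bound (\ref{ineq:main2}) is \cite[Theorem 2.1]{HJS23} with $C=3$. The bound (\ref{ineq:main1}) is stronger: its last term tends to $0$ as $\abs t\to\infty$, whereas that of (\ref{ineq:main2}) grows. Discarding $\abs{t-\tau}$ in (\ref{ineq:main1}) gives a uniform version.

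\begin{corollary}\label{cor:uniform}
If $\abs\tau\le K$, then for every $t\in\R$ the left side of (\ref{ineq:main1}) is at most $\err_{\theta_0}+3\big((1\vee K)\,\errb_{\theta;\theta_0}\big)^{2/3}$.
\end{corollary}

This improves the exponent $4/9$ of \cite[Corollary 2.2]{HJS23} to $2/3$. The same improvement can also be extracted from the additive estimate inside their proof.

\begin{remark}\label{rmk:chain}
For nonsingular $\Sigma$, the identity $\nabla F_\theta=\mathscr T_\theta$ holds in the weak sense for every $T\in W^{1,2}(\gamma_{n\times p})$. Indeed, $T$ is locally Sobolev and the change of variables is affine and invertible.

For singular $\Sigma$, the sample lies in a Lebesgue null set, on which the Sobolev class of $T$ determines neither $T$ nor $\nabla T$. The theorem then refers to versions that obey the chain rule, as any $C^1$ function does. The proof in \cite{HJS23} relies on the same reading, and some such reading is necessary. To see this, take $n=1$, $p=2$, $T(x)=x_1\bm 1(x_2\ne0)$ with $\nabla T=(1,0)$, $\theta_0=(0,I)$ and $\theta=(0,\mathrm{diag}(1,0))$. Both error terms vanish, yet $T(X)=0$ under $\theta$.
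\end{remark}

\subsection{Power formula for a general test}

Suppose that $T(X)$ has the same law for all $\theta_0$ in a null set $\mathscr H_0$. Then $m_{\theta_0}$, $\sigma_{\theta_0}$, $\err_{\theta_0}$ and $\tau$ do not depend on the choice of $\theta_0\in\mathscr H_0$. Consider the test
\begin{align}\label{def:test}
\Psi\equiv\bm 1\big(T(X)>m_{\theta_0}+z_\alpha\sigma_{\theta_0}\big),\qquad\alpha\in(0,1).
\end{align}
Taking $t=z_\alpha$ in (\ref{ineq:main2}) and minimizing over $\theta_0$ yields \cite[Corollary 2.4]{HJS23} with an explicit constant.

\begin{corollary}
For every $\theta$,
\[
\big|\E_\theta\Psi-\Phi(\tau-z_\alpha)\big|\le\err_{\theta_0}+3\Big((1+\abs{z_\alpha})\inf_{\theta'\in\mathscr H_0}\errb_{\theta;\theta'}\Big)^{2/3}.
\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:key}
Let $A,B$ be random variables with $\pnorm{A-B}{2}\le v$ and $\dk(B,\mathcal N(0,1))\le\varepsilon$. Then for every $s\in\R$,
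\[
\big|\Prob(A\le s)-\Phi(s)\big|\le\varepsilon+3\bigg(\frac{v}{1+\abs s}\bigg)^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $x\in\R$. Every $y$ between $s$ and $x$ satisfies $1+\abs s\le(1+\abs y)+\abs{x-s}$. Multiply by $\varphi(y)$ and integrate over these $y$. Since $(1+\abs y)\varphi(y)\le1$ and $\int_\R\varphi=1$, we get
\begin{align}\label{ineq:window}
(1+\abs s)\,\big|\Phi(x)-\Phi(s)\big|\le2\abs{x-s}.
\end{align}
Now let $h>0$. Outside the event $\{\abs{A-B}>h\}$, which has probability at most $v^2/h^2$,
\[
B\le s-h\quad\Longrightarrow\quad A\le s\quad\Longrightarrow\quad B\le s+h.
\]
By (\ref{ineq:window}), both probabilities $\Prob(B\le s\pm h)$ lie within $\varepsilon+2h/(1+\abs s)$ of $\Phi(s)$. Hence
\[
\big|\Prob(A\le s)-\Phi(s)\big|\le\varepsilon+\frac{2h}{1+\abs s}+\frac{v^2}{h^2}.
\]
Take $h^3=v^2(1+\abs s)$, or let $h\downarrow0$ if $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
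Put
\[
A\equiv\frac{F_\theta(Z)-m_\theta}{\sigma_{\theta_0}},\qquad B\equiv\frac{F_{\theta_0}(Z)-m_{\theta_0}}{\sigma_{\theta_0}},\qquad s\equiv t-\tau.
\]
The left side of (\ref{ineq:main1}) equals $\abs{\Prob(A\le s)-\Phi(s)}$. As $A-B$ is centered, the Gaussian Poincar\'e inequality gives $\pnorm{A-B}{2}\le V_{\theta;\theta_0}/\sigma_{\theta_0}$. So Lemma \ref{lem:key} gives (\ref{ineq:main1}). Finally, (\ref{ineq:main2}) follows from
\begin{align}\label{ineq:triangle}
1\vee\abs\tau\le1+\abs\tau\le(1+\abs t)(1+\abs{t-\tau}).
\end{align}
This completes the proof.
\end{proof}

\section{Applications to covariance testing}\label{sec:applications}

\subsection{Tests of identity and of sphericity}

Let $N\equiv n-1$, assume $N,p\ge2$, and let $S$ be the unbiased sample covariance matrix. From now on $Z$ is an $N\times p$ standard Gaussian matrix. Then $S$ has the law of
\[
S^\Sigma\equiv N^{-1}\Sigma^{1/2}Z^\top Z\,\Sigma^{1/2};
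\]
see \cite[Theorem 3.1.2]{Mui82}. We regard the statistics as functions of $S$, and attach to each a signal strength $\Delta(\Sigma)\ge0$. For testing $\Sigma=I$, these are
\begin{align*}
T_{\lrt}(S)&\equiv\tfrac N2\big(\tr S-\log\det S-p\big),&\Delta_{\lrt}(\Sigma)&\equiv T_{\lrt}(\Sigma),\\
T_{\lnw}(S)&\equiv\tfrac N4\big(\pnorm{S-I}{F}^2-N^{-1}(\tr S)^2\big),&\Delta_{\lnw}(\Sigma)&\equiv\tfrac N4\pnorm{\Sigma-I}{F}^2.
\end{align*}
For testing that $\Sigma$ is a multiple of $I$, they are, with $b(M)\equiv\tr(M)/p$,
\begin{align*}
T_{\lrt,s}(S)&\equiv T_{\lrt}\big(S/b(S)\big),&\Delta_{\lrt,s}(\Sigma)&\equiv\Delta_{\lrt}\big(\Sigma/b(\Sigma)\big),\\
T_{\jo}(S)&\equiv\tfrac N4\pnorm{S/b(S)-I}{F}^2,&\Delta_{\jo}(\Sigma)&\equiv\Delta_{\lnw}\big(\Sigma/b(\Sigma)\big).
\end{align*}
For the statistics to be finite, we assume that $p\le N$ and $\Sigma$ is nonsingular in the two LRTs, and that $\Sigma\neq0$ in John's test.

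Let $T$ be any of the four statistics. Write $m_I$, $\sigma_I$ and $\err_I$ for its mean, standard deviation and normal approximation error under $\Sigma=I$, and let $\Psi$ be the test (\ref{def:test}). Put $\eta\equiv(N\wedge p)^{-1/2}$ and
\begin{align*}
\rho&\equiv0,&\bar\sigma^2&\equiv p^2/4&&\text{for $T_{\lnw}$ and $T_{\jo}$},\\
\rho&\equiv(N-p+1)^{-1/2},&\bar\sigma^2&\equiv\tfrac{N^2}{2}\big[-\tfrac pN-\log\big(1-\tfrac pN\big)\big]&&\text{for $T_{\lrt}$ and $T_{\lrt,s}$}.
\end{align*}
In every case $\bar\sigma\ge p/2$.

\subsection{Uniform power formulae}

The next two propositions give the null approximation and the contiguity estimate. Both hold for all four tests whenever $\eta\vee\rho\le c_0$, where $c_0>0$ is a small absolute constant.

\begin{proposition}\label{prop:null}
We have $\sigma_I=\bar\sigma\,(1+\mathcal O(\eta+\rho))$, so that $\sigma_I\ge p/4$. Moreover, $\err_I\lesssim\eta^{2/3}+\rho$.
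\end{proposition}

\begin{proposition}\label{prop:contiguity}
For every $\Sigma$, the remainder $R\equiv T(S^\Sigma)-T(S^I)-\Delta(\Sigma)$ satisfies $\pnorm{R}{2}\lesssim\eta\,(p+\Delta(\Sigma))$.
\end{proposition}

With Lemma \ref{lem:key}, they lead to the power formulae.

\begin{theorem}\label{thm:power}
For each of the four tests and every $\Sigma$,
\[
\bigg|\E_\Sigma\Psi-\Phi\bigg(\frac{\Delta(\Sigma)}{\sigma_I}-z_\alpha\bigg)\bigg|\le C_\alpha\big(\eta^{2/3}+\rho\big),
\]
where $C_\alpha$ depends only on $\alpha$. Consequently, as $\eta\vee\rho\to0$, the ratio of $\E_\Sigma\Psi$ to $\Phi(\Delta(\Sigma)/\bar\sigma-z_\alpha)$ tends to $1$ uniformly in $\Sigma$.
\end{theorem}

Suppose that $p/N$ is bounded (for the trace tests) or bounded away from $1$ (for the LRTs). Then the error is at most a constant multiple of $p^{-1/3}$, so Theorem \ref{thm:power} contains \cite[Theorems 3.3, 3.6, 3.9 and 3.12]{HJS23}. That paper also proves null approximations in total variation, at faster rates than Proposition \ref{prop:null} provides. They are not needed for the power formulae, and we do not reprove them all.

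\section{Proofs for Section \ref{sec:applications}}\label{sec:proof_applications}

The statistics depend only on the eigenvalues of $S$, and the law of $Z$ is rotation invariant. So we may take $\Sigma=\mathrm{diag}(\lambda_1,\dots,\lambda_p)$. Write
\[
\delta_j\equiv\lambda_j-1,\qquad D\equiv\pnorm{\Sigma-I}{F},\qquad\Delta\equiv\Delta(\Sigma),\qquad w_j\equiv(S^I)_{jj}.
\]
The $w_j$ are independent, with law $\chi^2_N/N$. Labels (T1)--(T6) refer to Appendix \ref{sec:tools}. We take $c_0\le1/7$, so that the following lemma applies to all chi-squared variables that occur.

\begin{lemma}\label{lem:chi}
Let $w$ be a convex combination of independent $\chi^2_\nu/\nu$ variables, where $\nu\ge48$, and let $\kappa^2\equiv\var(w)$. Then
\[
\pnorm{\log w}{4}+\pnorm{1-w^{-2}}{4}\lesssim\kappa,\qquad
\pnorm{w-1-\log w}{3}+\pnorm{(1-w^{-1})^2}{3}\lesssim\kappa^2.
\]
\end{lemma}

\begin{proof}
By (T2), $\pnorm{w-1}{12}\lesssim\kappa$. By convexity,
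\[
\E w^{-12}\le\E(\chi^2_\nu/\nu)^{-12}=\prod_{k=1}^{12}\frac{\nu}{\nu-2k}\le2^{12}.
\]
Now apply H\"older's inequality to $\abs{\log w}\le\abs{w-1}(1+w^{-1})$, to $1-w^{-2}=(w-1)(w^{-1}+w^{-2})$, to $0\le w-1-\log w\le(w-1)^2w^{-1}$, and to $(1-w^{-1})^2=(w-1)^2w^{-2}$.
\end{proof}

\subsection{Proofs for the LRT of identity}

\subsubsection{Normal approximation}

We use Bartlett's decomposition (T4), the classical tool for Wishart determinants; see for example \cite{Rou05}. Write $L_{jj}^2=\nu_jx_j$, where $\nu_j\equiv N-j+1$ and $x_j\sim\chi^2_{\nu_j}/\nu_j$. Up to an additive constant, $2T(S^I)$ is the sum of independent variables
\[
\sum_{j>k}L_{jk}^2+\sum_jY_j,\qquad Y_j\equiv\nu_j(x_j-1-\log x_j)-(j-1)\log x_j.
\]
Up to a constant, $Y_j$ equals $L_{jj}^2-N\log L_{jj}^2$. For $\xi\sim\chi^2_\nu$ we have $\var(\xi)=2\nu$, $\mathrm{Cov}(\xi,\log\xi)=2$ and $\var(\log\xi)=\psi'(\nu/2)=2/\nu+\mathcal O(\nu^{-2})$, where $\psi'$ is the trigamma function. Therefore
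\[
4\sigma_I^2=p(p-1)+\sum_j\big(2\nu_j-4N+N^2\psi'(\nu_j/2)\big)=N^2\sum_j\psi'(\nu_j/2)-2Np.
\]
Since $1/\nu=\log(\nu/(\nu-1))+\mathcal O(\nu^{-2})$, telescoping gives
\[
\abs{\sigma_I^2-\bar\sigma^2}\lesssim N^2\sum_j\nu_j^{-2}\le\frac{Np}{N-p}=p^2\Big(\frac1p+\frac1{N-p}\Big)\lesssim\bar\sigma^2(\eta^2+\rho^2).
\]
By Lemma \ref{lem:chi}, $\pnorm{Y_j}{3}\lesssim1+p\,\nu_j^{-1/2}$. So the third absolute central moments of the summands add up to $\mathcal O(p^2+p^3\sum_j\nu_j^{-3/2})=\mathcal O(p^2+p^3\rho)$. The Berry--Esseen theorem (T5) gives $\err_I\lesssim p^{-1}+\rho$. This proves Proposition \ref{prop:null} for $T_{\lrt}$.

\subsubsection{Contiguity}

As observed in \cite{WCM13}, the random determinants cancel in $R$, leaving $R=\frac N2\sum_j\delta_j(w_j-1)$. Thus $\pnorm{R}{2}^2=ND^2/2$. For $x>-1$,
\[
x-\log(1+x)=\int_0^x\frac{u}{1+u}\,\mathrm du\ge\frac{x^2}{2(1+\abs x)},
\]
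so $ND^2\le4(1+D)\Delta$. If $D\le1$, then $\sqrt ND\le\sqrt{8\Delta}\le\sqrt{2/p}\,(p+\Delta)$. If $D>1$, then $\sqrt ND\le8\Delta/\sqrt N$. In either case
\begin{align}\label{ineq:D}
\sqrt N\,D\lesssim\eta\,(p+\Delta).
\end{align}
This proves Proposition \ref{prop:contiguity} for $T_{\lrt}$.

\subsection{Proofs for the LNW test}

\subsubsection{An orthogonal decomposition}

For $j<k$, let $r_{jk}$ be the cosine of the angle between columns $j$ and $k$ of $Z$, and put $u_{jk}\equiv w_jw_k(r_{jk}^2-1/N)$. Expanding the definition of $T=T_{\lnw}$ gives
\begin{align}\label{eq:lnw}
\frac4NT(S^\Sigma)=2\sum_{j<k}\lambda_j\lambda_ku_{jk}+\sum_j\Big[(\lambda_jw_j-1)^2-\frac{\lambda_j^2w_j^2}{N}\Big].
\end{align}
The directions of the columns are independent, uniform on the sphere, and independent of the lengths. Condition on everything except the direction of one of the columns $j,k$. Then $r_{jk}^2$ has mean $1/N$ and second moment $3/(N(N+2))$. It follows that the $u_{jk}$ are orthogonal in $L^2$ to one another and to all functions of $(w_1,\dots,w_p)$, and that
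\[
\E u_{jk}^2=\frac{2(N-1)(N+2)}{N^4}.
\]

\subsubsection{Normal approximation}

When $\Sigma=I$, the brackets in (\ref{eq:lnw}) are independent, and each has $L^2$ norm $\mathcal O(1/N)$ by (T2). Hence
\begin{align}\label{eq:lnw_null}
\abs{m_I}\lesssim p,\qquad\sigma_I^2=\frac{p(p-1)(N-1)(N+2)}{4N^2}+\mathcal O(p)=\frac{p^2}{4}\big(1+\mathcal O(\eta^2)\big).
\end{align}
Following \cite{HJS23}, we apply the second-order Poincar\'e inequality to the quartic polynomial $P(Z)\equiv T(S^I)$. Its gradient is $N^{-1}ZZ^\top Z-Z-N^{-2}\pnorm{Z}{F}^2Z$, so its Hessian is the map
\[
H\mapsto\frac{HZ^\top Z+ZH^\top Z+ZZ^\top H}{N}-H-\frac{\pnorm{Z}{F}^2H+2\tr(Z^\top H)Z}{N^2}.
\]
Since $\pnorm{Z}{F}^2\le N\pnorm{Z}{\op}^2$, this map has norm at most $1+6\pnorm{Z}{\op}^2/N$. By (T6), that quantity is $\mathcal O(1+p/N)$ in $L^4$. For the gradient, Minkowski's inequality and (T2) give
\[
\big(\E\pnorm{\nabla P}{F}^4\big)^{1/2}\le\sum_{i,j}\pnorm{\partial_{ij}P}{4}^2\lesssim\E\pnorm{\nabla P}{F}^2\le4\sigma_I^2.
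\]
So (T3) yields $\err_I\lesssim(1+p/N)/\sigma_I\lesssim\eta^2$. This proves Proposition \ref{prop:null} for $T_{\lnw}$.

\subsubsection{Contiguity}

With $g_j\equiv(1-1/N)w_j^2$, identity (\ref{eq:lnw}) gives
\[
\frac4NR=2\sum_{j<k}(\delta_j\delta_k+\delta_j+\delta_k)u_{jk}+\sum_j\delta_j^2(g_j-1)+2\sum_j\delta_j(g_j-w_j).
\]
Note that $\pnorm{g_j-1}{2}+\pnorm{g_j-w_j}{2}\lesssim N^{-1/2}$ and $\E(g_j-w_j)=N^{-1}-2N^{-2}$. We bound the three sums in $L^2$.
\begin{itemize}
\item The first is $\mathcal O((D^2+\sqrt p\,D)/N)$, by orthogonality.
\item The second is $\mathcal O(D^2/\sqrt N)$, by the triangle inequality.
\item The third has standard deviation $\mathcal O(D/\sqrt N)$, by independence, and mean $\mathcal O(\sqrt p\,D/N)$.
\end{itemize}
As $\Delta=ND^2/4$ and $2\sqrt{p\Delta}\le p+\Delta$, we conclude that
\[
\pnorm{R}{2}\lesssim\sqrt ND^2+(\sqrt N+\sqrt p)D=\frac{4\Delta}{\sqrt N}+2\Big(\frac1{\sqrt p}+\frac1{\sqrt N}\Big)\sqrt{p\Delta}\lesssim\eta\,(p+\Delta).
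\]
This proves Proposition \ref{prop:contiguity} for $T_{\lnw}$. It also shows that (\ref{ineq:D}) holds with $\Delta=\Delta_{\lnw}$.

\subsection{Proofs for the sphericity tests}

Both statistics are scale invariant, so we may assume that $\tr\Sigma=p$. Then $\Delta_{\lrt,s}=\Delta_{\lrt}$ and $\Delta_{\jo}=\Delta_{\lnw}$. We compare each sphericity statistic with its counterpart for identity. In \cite{HJS23} this comparison is used for the null variances; here it gives both propositions.

Write $b\equiv b(S^\Sigma)=\sum_j(\lambda_j/p)w_j$. Direct substitution gives the identities
\begin{align*}
T_{\lrt}-T_{\lrt,s}&=\tfrac{Np}{2}(b-1-\log b),\\
T_{\lnw}-T_{\jo}+\tfrac{p^2}{4}&=(1-b^{-2})\,T_{\lnw}+\tfrac{Np}{4}(1-b^{-1})^2,
\end{align*}
where all statistics are evaluated at $S^\Sigma$. Denote either right side by $G^\Sigma$.

Lemma \ref{lem:chi} applies to $b$ with $\kappa^2=2\tr(\Sigma^2)/(Np^2)$. Since $\tr(\Sigma^2)=p+D^2\le p^2$, we have $\kappa\lesssim\eta$ and $D\le p$. Together with (\ref{ineq:D}) and $\eta p\ge1$, this gives
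\[
Np\,\kappa^2=2(1+D^2/p)\le2(1+D)\lesssim\eta\,(p+\Delta).
\]
Furthermore, $\pnorm{T_{\lnw}(S^\Sigma)}{4}\lesssim\pnorm{T_{\lnw}(S^\Sigma)}{2}\lesssim p+\Delta_{\lnw}$, by (T2), (\ref{eq:lnw_null}) and Proposition \ref{prop:contiguity} for $T_{\lnw}$. So Lemma \ref{lem:chi} and the Cauchy--Schwarz inequality give, in both cases,
\begin{align}\label{ineq:G}
\pnorm{G^\Sigma}{2}\lesssim\eta\,(p+\Delta),\qquad\text{and in particular}\qquad\pnorm{G^I}{2}\lesssim\eta p.
\end{align}

The remainder $R$ of a sphericity test differs from that of its counterpart by $G^I-G^\Sigma$. Thus (\ref{ineq:G}) proves Proposition \ref{prop:contiguity}.

By (\ref{ineq:G}) again, the null standard deviations of the two statistics differ by $\mathcal O(\eta p)$. Their standardized versions under the null therefore differ by $\mathcal O(\eta)$ in $L^2$. By Lemma \ref{lem:key}, the error $\err_I$ exceeds that of the counterpart by at most $\mathcal O(\eta^{2/3})$. This proves Proposition \ref{prop:null}.

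\subsection{Proof of Theorem \ref{thm:power}}

We may assume that $\eta\vee\rho\le c_0$, since otherwise the bound holds by enlarging $C_\alpha$. Put
\[
\tau\equiv\frac{\Delta}{\sigma_I},\qquad A\equiv\frac{T(S^\Sigma)-m_I}{\sigma_I}-\tau,\qquad B\equiv\frac{T(S^I)-m_I}{\sigma_I},\qquad s\equiv z_\alpha-\tau,
\]
so that $\E_\Sigma\Psi=\Prob(A>s)$. By the two propositions and (\ref{ineq:triangle}),
\[
\pnorm{A-B}{2}=\frac{\pnorm{R}{2}}{\sigma_I}\lesssim\eta\,(1+\tau)\le\eta\,(1+\abs{z_\alpha})(1+\abs s).
\]
Lemma \ref{lem:key} now gives the first assertion.

By (\ref{ineq:window}) and (\ref{ineq:triangle}), replacing $\sigma_I$ with $\bar\sigma$ changes $\Phi(\Delta/\sigma_I-z_\alpha)$ by at most $2(1+\abs{z_\alpha})\abs{\sigma_I/\bar\sigma-1}$, which tends to $0$ by Proposition \ref{prop:null}. Since $\Phi(\Delta/\bar\sigma-z_\alpha)\ge\alpha$, the second assertion follows. \qed

\appendix

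\section{Standard results}\label{sec:tools}

Only (T1) is used in the proof of Theorem \ref{thm:main}. Let $\xi\sim\gamma_d$, and let $Z$ be an $N\times p$ standard Gaussian matrix.

\begin{enumerate}
\item[(T1)] \emph{Gaussian Poincar\'e inequality.} If $f\in L^2(\gamma_d)$ is weakly differentiable, then $\var f(\xi)\le\E\pnorm{\nabla f(\xi)}{}^2$. The smooth case is \cite[Theorem 3.20]{BLM13}. The general case follows by density, because $f\in W^{1,2}(\gamma_d)$ whenever the right side is finite \cite[Proposition 1.5.2]{Bog98}.

\item[(T2)] \emph{Gaussian polynomials.} If $P$ is a polynomial of degree at most $4$ and $2\le q<\infty$, then $\pnorm{P(\xi)}{q}\le C_q\pnorm{P(\xi)}{2}$, where $C_q$ depends only on $q$ \cite[Theorem 5.10]{Jan97}. Also $\E\pnorm{\nabla P(\xi)}{}^2\le4\var P(\xi)$. Indeed, if $P_k$ is the component of Hermite degree $k$, then $\E\pnorm{\nabla P(\xi)}{}^2=\sum_kk\pnorm{P_k(\xi)}{2}^2$.

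\item[(T3)] \emph{Second-order Poincar\'e inequality} \cite[Theorem 2.2]{Cha09}. Let $f\in C^2(\R^d)$, with $\E f(\xi)^4<\infty$ and $\sigma^2\equiv\var f(\xi)>0$. The total variation distance, and hence the Kolmogorov distance, between $(f(\xi)-\E f(\xi))/\sigma$ and $\mathcal N(0,1)$ is at most
\[
2\sqrt5\,\sigma^{-2}\big(\E\pnorm{\nabla f(\xi)}{}^4\big)^{1/4}\big(\E\pnorm{\nabla^2f(\xi)}{\op}^4\big)^{1/4}.
\]

\item[(T4)] \emph{Bartlett's decomposition} \cite[Theorem 3.2.14]{Mui82}. For $p\le N$ we have $Z^\top Z=LL^\top$, where $L$ is lower triangular with independent entries, $L_{jj}^2\sim\chi^2_{N-j+1}$, and $L_{jk}\sim\mathcal N(0,1)$ for $j>k$.

\item[(T5)] \emph{Berry--Esseen theorem} \cite[Chapter V]{Pet75}. For independent centered variables $Y_i$ with $\sigma^2\equiv\sum_i\E Y_i^2>0$, we have $\dk(\sigma^{-1}\sum_iY_i,\mathcal N(0,1))\lesssim\sigma^{-3}\sum_i\E\abs{Y_i}^3$.

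\item[(T6)] \emph{Norm of a Gaussian matrix} \cite[Theorem II.13]{DS01}. For $x>0$, we have $\Prob(\pnorm{Z}{\op}>\sqrt N+\sqrt p+x)\le e^{-x^2/2}$. In particular, $\E\pnorm{Z}{\op}^8\lesssim(N+p)^4$.
\end{enumerate}

\end{document}
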